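\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Lower Bound Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Deterministic Oracle Complexity of\\ Optimal Transport and Matrix Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of approximating the optimal transport cost, with or without entropic regularization, for an $n\times n$ cost matrix $C$ with bounded entries. Sinkhorn's algorithm and many of its accelerations access $C$ only by multiplying vectors with Gibbs kernels $e^{-\beta C}$. Successive works have reduced the iteration count for accuracy $\epsilon$ to $\tilde O(1/\epsilon)$, but it was not known whether such methods can be accelerated further. We show that deterministic ones cannot. For $n$ polynomial in $1/\epsilon$, every deterministic algorithm needs $\Omega(1/\epsilon)$ kernel-vector products. This holds in exact arithmetic, even if the algorithm changes $\beta$ adaptively over a polynomial range and also computes $c$-transforms. For entropic regularization $\eta=O(1/\log(1/\epsilon))$, we determine the complexity to be $\min\{1/\epsilon,1/\sqrt{\eta\epsilon}\}$ up to logarithmic factors. We also obtain lower bounds for Gaussian kernels, and rule out deterministic matrix scaling with polylogarithmically many matrix-vector products.
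\end{abstract}

\section{Introduction}

For a cost matrix $C\in[0,1]^{n\times n}$ and a parameter $\eta\geq0$, consider the transport problem
\begin{equation}\label{eq:ot}
\OT_\eta(C)~:=~\min_{P\in\Pi}~\sum_{i,j}C_{ij}P_{ij}+\eta\sum_{i,j}P_{ij}\log P_{ij}~,\tag{OT}
\end{equation}
where $\Pi$ is the set of nonnegative matrices whose row and column sums all equal $1/n$. The goal is to approximate this value to additive error $\epsilon$. Two cases are of particular interest:
\begin{enumerate}
\item \textbf{Optimal transport:} For $\eta=0$, this is the assignment problem. It includes computing Wasserstein distances between two samples of size $n$.
\item \textbf{Entropic transport and matrix scaling:} For $\eta>0$, the minimizer is the diagonal rescaling of the kernel $K_{ij}=e^{-C_{ij}/\eta}$ that lies in $\Pi$. It can be found by alternately normalizing rows and columns \citep{sinkhorn}. Since the work of \citet{cuturi}, this has been a standard approach to large transport problems.
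\end{enumerate}

A Sinkhorn iteration consists of one product with $K$ and one with $K^\top$. These products are easy to parallelize and do not require storing $K$, so much effort has gone into reducing their number. For $\eta=0$, \citet{awr} showed that $\tilde O(\epsilon^{-3})$ Sinkhorn iterations suffice, and \citet{dgk} improved this to $\tilde O(\epsilon^{-2})$. Accelerated methods were first analyzed with additional polynomial factors in $n$ \citep{dgk,lhj}. \citet{jst} then obtained $\tilde O(\epsilon^{-1})$ iterations, and \citet{li} reached the same rate with an extragradient method. The search for faster Sinkhorn-type iterations continues \citep{chenxu}.

Much less is known about the limits of this approach. \citet{he1,he2} proved iteration lower bounds for Sinkhorn's algorithm and for several other specific scaling methods. To our knowledge, no lower bound polynomial in $1/\epsilon$ was known for general algorithms built from kernel-vector products, even deterministic ones. Black-box lower bounds for convex optimization do not give one, since their hard functions need not be duals of transport problems. We address this question in the large-scale regime, where $n$ may be polynomially larger than $1/\epsilon$.

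\paragraph{Our contributions.} We determine the deterministic complexity up to logarithmic factors.
\begin{itemize}
\item \textbf{Oracle models (Section~\ref{sec:oracles}):} We define a single-temperature oracle, which multiplies by one fixed kernel. We also define a stronger multi-temperature oracle, which lets the algorithm choose a new kernel in each round and also returns $c$-transforms.

\item \textbf{A single temperature (Theorem~\ref{thm:single}):} For $0\leq\eta\leq1/(6\log(18/\epsilon))$, every deterministic algorithm needs
\[
\Omega\left(\min\left\{\frac1\epsilon,\frac1{\sqrt{\eta\epsilon}}\right\}\right)
\]
products with a fixed kernel. The bound holds already for squared Euclidean costs between points of bounded norm.

\item \textbf{Many temperatures (Theorem~\ref{thm:main}):} Our main result is that the same bound holds for the multi-temperature oracle, with inverse temperatures up to a fixed power of $n$. Here the responses impose nonlinear constraints on $C$, and the main difficulty is to satisfy all of them exactly.

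\item \textbf{Tightness and matrix scaling (Section~\ref{sec:apps}):} Sinkhorn's algorithm with momentum matches the bound up to logarithmic factors. Moreover, scaling a matrix with entries in $[1/R,1]$ to marginal error $\epsilon$ requires $\Omega(\min\{1/\epsilon,\sqrt{\log(R)/\epsilon}\})$ deterministic products whenever $R\geq(18/\epsilon)^6$.
\end{itemize}

\section{Preliminaries}

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. For a matrix, $\|\cdot\|_\infty$ is its largest absolute entry. For a function, it is the supremum norm on $[0,1]$. Scalar functions act on vectors and matrices entrywise, $\odot$ is the entrywise product, and $\one[C=x]$ is the indicator matrix of the entries of $C$ that equal $x$. A \emph{line} is a row or a column. We write $(1\pm\delta)a$ for a number between $(1-\delta)a$ and $(1+\delta)a$. Logarithms are natural, $1/0=\infty$, and $\tilde O,\tilde\Theta$ hide logarithmic factors in $n$ and $1/\epsilon$.

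Every plan puts mass $1/n$ on each line and has entropy at most $2\log n$. Hence, if $C,C'\in[0,1]^{n\times n}$ agree outside $r$ lines, then
\begin{equation}\label{eq:stable}
|\OT_\eta(C)-\OT_{\eta'}(C')|~\leq~\frac rn+2|\eta-\eta'|\log n~.
\end{equation}

\paragraph{Oracle complexity.}
We use the framework of \citet{ny}. The algorithm knows $n$ and $\eta$, and knows that $C\in[0,1]^{n\times n}$. It makes $T$ adaptive oracle queries and then outputs an estimate of $\OT_\eta(C)$. Responses are exact real numbers, and computation between queries is free.

\begin{remark}
All our lower bounds are for deterministic algorithms, whose queries and output are functions of the earlier responses. Section~\ref{sec:discussion} explains where this assumption is needed.
\end{remark}

\section{Oracle models}\label{sec:oracles}

For an inverse temperature $\beta$, let $K_\beta:=e^{-\beta C}$. Sinkhorn's algorithm alternates the updates $u\leftarrow1/(nK_\beta v)$ and $v\leftarrow1/(nK_\beta^\top u)$, so it uses the following oracle.

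\begin{definition}[Single-temperature oracle $\Ocal_\beta^C$]
Given $u,v\in\R^n$, the oracle returns $K_\beta v$ and $K_\beta^\top u$.
\end{definition}

A constant number of calls gives the value, the gradient, or a Hessian-vector product of the dual objective with regularization $1/\beta$. The model therefore covers over-relaxation, momentum, quasi-Newton and Newton--CG methods. The vectors $u,v$ are arbitrary, so the algorithm may also read a line of $C$.

Other methods use more. Annealing schemes change $\beta$ as they run. Evaluating the cost of a plan $\mathrm{diag}(u)K_\beta\mathrm{diag}(v)$ requires a product with $C\odot K_\beta$. Subgradient methods for the unregularized dual use $c$-transforms. The next oracle provides all of these.

\begin{definition}[Multi-temperature oracle $\Ocal_{\leq B}^C$]
Given $\beta\in[0,B]$ and $u,v\in\R^n$, the oracle returns
\[
K_\beta v,\qquad K_\beta^\top u,\qquad(C\odot K_\beta)v,\qquad(C\odot K_\beta)^\top u~.
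\]
It also returns $\min_j(C_{ij}-v_j)$ for every row $i$ and $\min_i(C_{ij}-u_i)$ for every column $j$, each with the smallest index attaining the minimum.
\end{definition}

\subsection*{Additional related work}

\paragraph{Matrix-vector lower bounds.}
Resisting oracles that choose a chain of vectors orthogonal to past queries go back to \citet{ny} and \citet{nem}. \citet{ks} use such chains on both sides of a matrix to prove an $\tilde\Omega(\epsilon^{-2/3})$ bound for matrix games. Our proofs use this technique too. In our setting the kernel must have positive entries, and in the main theorem all the kernels must come from one cost matrix.

\paragraph{Entrywise access.}
Algorithms that read the individual entries of $C$ can reach high accuracy quickly. They include Newton methods based on Laplacian solvers \citep{cmtv,alow} and minimum-cost flow algorithms \citep{chen,wice}. Our bounds count oracle calls and place no restriction on the running time of such algorithms.

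\section{Warm up: A single temperature}

\begin{theorem}\label{thm:single}
There are universal constants $c,c'>0$ such that the following holds. Let $T\geq1$, $0\leq\eta\leq1/(6\log(18T))$, $\beta>0$ and $n\geq(2T)^{c'}$. For every deterministic algorithm making $T$ queries to $\Ocal_\beta^C$, there is $C\in[0,1]^{n\times n}$ on which its estimate of $\OT_\eta(C)$ has error at least
\[
c\cdot\min\left\{\frac1T,\frac1{\eta T^2}\right\}~.
\]
\end{theorem}

By \eqref{eq:stable}, the case $\eta=0$ follows from the case $\eta=1/n$, here and in Theorem~\ref{thm:main}. We therefore assume $\eta>0$. Both proofs use a transport version of the familiar problem of distinguishing one cycle from two.

\begin{construction}\label{con:cycle}
Set
\[
L=2T+2,\qquad m=\lfloor n/(T+1)\rfloor,\qquad\theta=\min\left\{\frac12,\frac1{8\eta L}\right\}\geq\frac1{8L}~.
\]
\begin{itemize}
\item Form disjoint \emph{layers} $0,\dots,L-1$ of $m$ lines each. Even layers consist of rows and odd layers of columns. At most $T$ rows and $T$ columns are left over.
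\item \emph{Block} $k$ is the $m\times m$ submatrix between layers $k$ and $k+1\pmod L$.
\item Each line $i$ in a layer has a label $\sigma_i\in\{\pm1\}$. The labels split layer $k$ into two \emph{cells} $(k,+)$ and $(k,-)$. The cells $(0,\pm)$ have weights $1\pm\theta$, and all other cells have weight $1$.
\item Given a sign $s\in\{\pm1\}$, let $s_T=s$ and $s_k=1$ for $k\neq T$. An entry $(i,j)$ of block $k$ is \emph{linked} if $s_k\sigma_i\sigma_j=1$. Entries outside the blocks are unlinked.
\end{itemize}
A matrix $C\in[0,1]^{n\times n}$ is \emph{$(\delta,a)$-regular with sign $s$} if its unlinked entries equal $1$, every cell of weight $w$ has $(1\pm\delta)wm/2$ lines, and for every line and every cell linked to it, the average of $e^{-C_{ij}/\eta}$ over the entries between them is $(1\pm\delta)a$.
\end{construction}

For $s=+1$, the linked cells form two disjoint cycles. One has too many rows and the other has too many columns, so some mass must pay cost $1$. For $s=-1$, they form a single cycle along which the imbalance can be cancelled. The next lemma, proved in Section~\ref{sec:gapproof}, quantifies the difference.

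\begin{lemma}[Value gap]\label{lem:gap}
Suppose $0<\eta\leq1/(6\log(18T))$, $T/n\leq\delta\leq\theta/(8L)$ and $a\in[1/2,1]$. If $C^+$ and $C^-$ are $(\delta,a)$-regular with signs $+1$ and $-1$, then
\[
\OT_\eta(C^+)-\OT_\eta(C^-)~\geq~\frac\theta{8L}-O(\delta\log n)~.
\]
\end{lemma}

Since $\theta/L=\Theta(\min\{1/T,1/(\eta T^2)\})$, it remains to hide $s$ for $T$ rounds.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We temporarily allow labels in $[-1,1]$. Define $C^s$ to be $1$ outside the blocks, and on block $k$ by
\begin{equation}\label{eq:kernel}
e^{-\beta C^s_{ij}}~=~\frac{1+e^{-\beta}}2+\frac{1-e^{-\beta}}2\,s_k\sigma_i\sigma_j~.
\end{equation}
The right side lies in $[e^{-\beta},1]$, so $C^s\in[0,1]^{n\times n}$. In layer $0$, give $\lfloor(1+\theta)m/2\rfloor$ lines the label $+1$ and the others the label $-1$.

To \emph{assign} another layer, consider the vectors in $[-1,1]^m$ that are orthogonal to the all-ones vector and to the restrictions to this layer of all query vectors seen so far. (We use $u$ for row layers and $v$ for column layers.) These vectors form a nonempty polytope, and we take the labels to be one of its vertices. There are at most $T+1$ equations, so all but at most $T+1$ of these labels are $\pm1$.

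After receiving query $t$, assign layers $t$ and $L-t$. Then answer according to \eqref{eq:kernel}, with all unassigned labels set to $0$. After the last round, assign layer $T+1$.

Suppose a block has an unassigned layer when query $t$ is answered. Then both its layers are assigned after query $t$ is received, so both label vectors are orthogonal to that query. The rank-one term in \eqref{eq:kernel} thus contributes to neither product. Hence every response is correct for the final matrix. Block $T$ has an unassigned layer in every round, so the responses are correct for both $C^+$ and $C^-$.

Now round the fractional labels to signs. This changes at most $L(T+1)$ lines. The resulting matrices have cost $0$ on linked entries and $1$ elsewhere, and they are $(\delta,1)$-regular with $\delta=2(T+1)/m$. For large enough $c'$, Lemma~\ref{lem:gap} and \eqref{eq:stable} give $\OT_\eta(C^+)-\OT_\eta(C^-)\geq\theta/(10L)$. The algorithm returns the same estimate on both matrices, so it errs by at least $\theta/(20L)$ on one of them.
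\end{proof}

\section{Optimal transport with a multi-temperature oracle}

\begin{theorem}\label{thm:main}
There are universal constants $c,c'>0$ such that the following holds. Let $T,B\geq1$, $0\leq\eta\leq1/(6\log(18T))$ and $n\geq(2TB)^{c'}$. For every deterministic algorithm making $T$ queries to $\Ocal_{\leq B}^C$, there is $C\in[0,1]^{n\times n}$ on which its estimate of $\OT_\eta(C)$ has error at least
\[
c\cdot\min\left\{\frac1T,\frac1{\eta T^2}\right\}~.
\]
\end{theorem}

\begin{remark}
If $n\geq(2T)^{2c'}$, we may take $B=n^{1/(2c')}$. For a large enough polynomial $n=\mathrm{poly}(1/\epsilon)$, this exceeds the usual choice $\beta=\Theta(\log(n)/\epsilon)$.
\end{remark}

The previous proof fails for this oracle. There, an unassigned block behaves like a constant matrix. By strict convexity, its row sums at two temperatures certify that it really is constant, and then no labels can be planted in it.

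We instead answer with a pseudorandom matrix $N$ whose entries have the same distribution as those of a labeled block. Later we replace most of $N$ by a labeled block. This changes the past responses slightly, and we restore them exactly by perturbing a small fraction of the lines. To control all temperatures at once, the entries take values on a fine grid.

The required grid size comes from a Markov inequality for exponential sums \citep[Theorem~2]{erdelyi}: if $\phi$ is a real linear combination of $e^{\lambda_0x},\dots,e^{\lambda_rx}$ with distinct real $\lambda_j$, then $\|\phi'\|_\infty\leq c_0(r^2+\sum_j|\lambda_j|)\|\phi\|_\infty$ for a universal constant $c_0$. For $\beta_1,\dots,\beta_T\in[0,B]$, let
\[
E~=~\mathrm{span}\{e^{-\beta_tx},\,xe^{-\beta_tx}:t\leq T\}~.
\]
This space is closed under differentiation, and $xe^{-\beta x}$ is a $C^1$ limit of difference quotients of exponentials. So, with $q=\lceil c_0(4T^2+2TB)\rceil$ and $x_l=(l-\frac12)/q$ for $l=1,\dots,q$, every $\phi\in E$ satisfies
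\begin{equation}\label{eq:markov}
\|\phi''\|_\infty\leq q\|\phi'\|_\infty\qquad\text{and}\qquad\|\phi'\|_\infty\leq2\max_{1\leq l\leq q}|\phi'(x_l)|~.
\end{equation}
The second inequality follows from the first, because every point of $[0,1]$ is within $1/(2q)$ of the grid.

\begin{construction}\label{con:random}
In Construction~\ref{con:cycle}, draw all labels independently. A label equals $+1$ with probability $(1+\theta)/2$ in layer $0$, and with probability $1/2$ elsewhere. For every entry, independently draw a value that equals $x_0:=0$ with probability $1/2$ and each of $x_1,\dots,x_q$ with probability $1/(2q)$. The matrix $Q^s$ has these values on the entries linked under sign $s$, and equals $1$ elsewhere.
\end{construction}

All blocks of $Q^+$ and $Q^-$ that do not touch layer $0$ have the same distribution. We call a matrix with this distribution a \emph{random block}.

\begin{lemma}[Exact replacement]\label{lem:replace}
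There is a universal constant $c''$ such that for every $m\geq(2TB)^{c''}$, some matrix $N\in[0,1]^{m\times m}$ has the following property. Fix any sequence of at most $T$ queries $(\beta_t,u_t,v_t)\in[0,B]\times\R^m\times\R^m$. With probability at least $1-1/m$ over a random block $Q$, there is $\hat Q\in[0,1]^{m\times m}$ such that
\begin{enumerate}
\item $\Ocal_{\leq B}^{\hat Q}$ and $\Ocal_{\leq B}^N$ give identical responses to these queries;
\item $\hat Q$ agrees with $Q$ outside at most $m/(3000L^2)$ lines.
\end{enumerate}
\end{lemma}

The queries in the lemma may depend on $N$ in any way. The proof is in Section~\ref{sec:replaceproof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $Q^+$ and $Q^-$ as in Construction~\ref{con:random}. They differ only in block $T$. Give block $k$ the deadline $\tau_k=\min\{k,L-1-k\}$. Deadlines of adjacent blocks differ by at most $1$, and $\tau_T=T$.

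The two blocks with $\tau_k=0$ are those touching layer $0$. Set them equal to the corresponding blocks of $Q^\pm$. Set every other block to $N$, and set all entries outside the blocks to $1$. Answer each query using the current matrix. Just after answering query $\tau_k$, apply Lemma~\ref{lem:replace} to block $k$ of $Q^\pm$ and to the first $\tau_k$ queries, restricted to this block. Replace the block by the resulting matrix, chosen by a fixed rule. (If none exists, keep $N$.) For block $T$, which is replaced after the last round, do this once for each sign. We obtain two final matrices $C^+$ and $C^-$.

We check that the lemma applies. The first $\tau_k$ queries are determined by the first $\tau_k-1$ responses. By induction, these responses depend only on those blocks of $Q^\pm$ whose deadlines are at most $\tau_k-2$. Such blocks share no layer with block $k$, so they are independent of it. By a union bound, all replacements succeed with probability at least $1-L/m$.

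A product with the whole matrix is a sum of contributions from the blocks and from the fixed entries outside them. Likewise, a minimum over a line and its smallest minimizer are determined by those of the parts. Each replacement therefore preserves all earlier responses, and the transcript is correct for both $C^+$ and $C^-$.

Let $a=\frac12+\frac1{2q}\sum_{l=1}^qe^{-x_l/\eta}$. By Hoeffding's inequality, both $Q^+$ and $Q^-$ are $(m^{-1/4},a)$-regular except with probability $O(n)e^{-\Omega(\sqrt m)}$. Fix an outcome in which this holds and all replacements succeed. Each $C^s$ agrees with $Q^s$ outside $Lm/(3000L^2)\leq2n/(3000L^2)$ lines. Since $\theta\geq1/(8L)$, Lemma~\ref{lem:gap} and \eqref{eq:stable} give
\[
\OT_\eta(C^+)-\OT_\eta(C^-)~\geq~\frac\theta{8L}-\frac4{3000L^2}-O(m^{-1/4}\log n)~\geq~\frac\theta{10L}
\]
for large enough $c'$. The algorithm errs by at least half of this on one of the two matrices.
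\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Optimality of accelerated Sinkhorn methods}

For $\eta>0$, duality gives $\OT_\eta(C)=-\min_{g\in\R^n}F(g)$, where
\[
F(g)~=~\frac\eta n\sum_i\log\Big(n\sum_je^{(g_j-C_{ij})/\eta}\Big)-\frac1n\sum_jg_j~.
\]
Let $p_{ij}(g)$ be proportional to $e^{(g_j-C_{ij})/\eta}$ with $\sum_jp_{ij}(g)=1$, and let $r_j(g)=\sum_ip_{ij}(g)$. Then $\nabla F(g)=(r(g)-1)/n$. Adding a constant to $g$ does not change $F$, and $r(g^*)=1$ implies $\max_jg^*_j-\min_jg^*_j\leq1$. So $F$ has a minimizer $g^*\in[0,1]^n$.

One query evaluates $F$, and for $\eta=0$ one $c$-transform evaluates the dual objective. Whenever the oracle provides this query, our lower bounds also apply to finding an $\epsilon$-optimal dual solution.

For completeness, we give a matching upper bound in the same model. Its proof, in Section~\ref{sec:upperproof}, applies the gradient truncation and linear coupling technique of \citet{ao}.

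\begin{proposition}\label{prop:upper}
For $\eta,\epsilon\in(0,1]$, a deterministic algorithm approximates $\OT_\eta(C)$ to error $\epsilon$ with $O(\max\{1/\eta,1/\sqrt{\eta\epsilon}\}\log(2/\epsilon))$ queries to $\Ocal^C_{1/\eta}$.
\end{proposition}

If $\eta<\epsilon/(4\log n)$, then by \eqref{eq:stable} raising $\eta$ to this value changes $\OT_\eta(C)$ by at most $\epsilon/2$. This recovers the known $\tilde O(1/\epsilon)$ rate for $\eta=0$ \citep{jst,li}. Together with Theorem~\ref{thm:main}, it gives the following.

\begin{corollary}
Let $\epsilon$ be small enough and $0\leq\eta\leq1/(6\log(18/\epsilon))$. Suppose $n\geq(2/\epsilon)^{2c'}$ and $4\log(n)/\epsilon\leq B\leq n^{1/(2c')}$. The deterministic complexity of approximating $\OT_\eta(C)$ to error $\epsilon$ with $\Ocal_{\leq B}^C$ is
\[
\tilde\Theta\left(\min\left\{\frac1\epsilon,\frac1{\sqrt{\eta\epsilon}}\right\}\right)~.
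\]
In particular, it is $\tilde\Theta(1/\epsilon)$ for unregularized optimal transport.
\end{corollary}

Some restriction on $\eta$ is necessary: for constant $\eta$, Sinkhorn's algorithm converges linearly at a rate independent of $n$ \citep{fl}.

\subsection{Matrix scaling}

Positive vectors $u,v$ form an \emph{$\epsilon$-scaling} of $K$ if the row and column sums of $\mathrm{diag}(u)K\mathrm{diag}(v)$ deviate from $1/n$ by at most $\epsilon$ in total absolute value.

\begin{corollary}
Let $\epsilon$ be small enough, $R\geq(18/\epsilon)^6$ and $n\geq(2/\epsilon)^{c'}$. A deterministic algorithm that finds an $\epsilon$-scaling of every $K\in[1/R,1]^{n\times n}$ needs $\Omega(\min\{1/\epsilon,\sqrt{\log(R)/\epsilon}\})$ products with $K$ and $K^\top$.
\end{corollary}

\begin{proof}
Write $K=e^{-C/\eta}$ with $\eta=1/\log R$. Given an $\epsilon$-scaling, normalize the columns and then the rows. A normalization changes the matrix in $\ell_1$ by exactly the error it removes, so the total error stays at most $\epsilon$. The result is the matrix $p(g)/n$ for $g=-\eta\log(K^\top u)$. After a shift, $g\in[0,1]^n$. Hence $F(g)-F(g^*)\leq\|\nabla F(g)\|_1\max_j|g_j-g_j^*|\leq\epsilon$. Two more products thus give $\OT_\eta(C)$ to error $\epsilon$, and Theorem~\ref{thm:single} applies.
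\end{proof}

\subsection{Wasserstein distances}

Any distances in $[1,2]$ satisfy the triangle inequality. Replacing $C$ by $1+C$ therefore shows that Theorem~\ref{thm:main} holds for the $1$-Wasserstein distance in metric spaces of diameter $2$. For a single temperature, the costs can be taken to be squared Euclidean.

\begin{corollary}
The conclusion of Theorem~\ref{thm:single} holds for costs $\frac12\|y_i-z_j\|^2$ with $y_i,z_j\in\R^{2n}$ of norm $2$. In this case the oracle multiplies by a Gaussian kernel matrix.
\end{corollary}

\begin{proof}
Let $\rho=\tanh(\beta/2)$. Taking logarithms in \eqref{eq:kernel} gives $1-C^s_{ij}=\sum_{h\geq0}\gamma_h(s_k\sigma_i\sigma_j)^h$ on block $k$, where $\gamma_0\in[0,1]$ and $\sum_{h\geq1}|\gamma_h|=-\log(1-\rho)/\beta\leq1$.

Introduce a coordinate for each pair $(k,h)$. A line $i$ of block $k$ gets the value $\sqrt{|\gamma_h|}\sigma_i^h$ there, multiplied by the sign of $\gamma_hs_k^h$ if the line is a column. Other lines get $0$. The resulting vectors satisfy $\langle y_i,z_j\rangle=1-C^s_{ij}$ for all $i,j$. Each line lies in at most two blocks, so its squared norm is at most $4$. Add a private coordinate to make it exactly $4$. The vectors span at most $2n$ dimensions, and $\frac12\|y_i-z_j\|^2=3+C^s_{ij}$. Adding $3$ to the costs multiplies the kernel by a known constant and adds $3$ to the value.
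\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:gapproof}

With $K=e^{-C/\eta}$, the objective in \eqref{eq:ot} equals $\eta\sum_{i,j}P_{ij}\log(P_{ij}/K_{ij})$. Form a graph whose vertices are the cells and whose $2L$ edges join linked cells. For an edge $e$, let $w_e$ be the product of the weights of its endpoints, and let $K(e)$ be the sum of $K$ over its entries. Set $Z=aLm^2/2$. Regularity gives
\[
K(e)=(1\pm\delta)^3\,\frac{w_eZ}{2L}~,\qquad\sum_ew_e=2L~,\qquad1-\delta\leq\frac{Lm}{2n}\leq1~.
\]

\paragraph{One cycle.}
For $s=-1$, the graph consists of two paths from $(0,+)$ to $(0,-)$, each with $L$ edges. Along each path, assign the values $f_e=1+\theta,1-\theta,\dots,1+\theta,1-\theta$. This is possible since $L$ is even. The two values at a cell of weight $w$ sum to $2w$. Let
\[
P_{ij}=\frac{f_e}{2L}\cdot\frac{K_{ij}}{K(e)}
\]
on the entries of $e$, and let $P$ vanish on unlinked entries. Then $P$ has total mass $1$, and each of its line sums is at most $(1+O(\delta))/n$. Its objective value is
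\[
\eta\sum_e\frac{f_e}{2L}\log\frac{f_e}{2LK(e)}~\leq~-\eta\log Z+\frac\eta{2L}\sum_e\frac{(f_e-w_e)^2}{w_e}+O(\delta)~,
\]
where we used $\log x\leq x-1$ and $\sum_ef_e=\sum_ew_e$. Edges touching layer $0$ have $f_e=w_e$, and all others have $w_e=1$. So the middle term is at most $\eta\theta^2$.

For some $\lambda=O(\delta)$, all line sums of $(1-\lambda)P$ are at most $1/n$. Hence $(1-\lambda)P+\lambda P'\in\Pi$ for some nonnegative $P'$ of total mass $1$. On matrices of total mass $1$, the objective is convex and takes values in $[-2\log n,1]$. Therefore
\begin{equation}\label{eq:one}
\OT_\eta(C^-)~\leq~-\eta\log Z+\eta\theta^2+O(\delta\log n)~.
\end{equation}

\paragraph{Two cycles.}
For $s=+1$, linked entries join lines with equal labels. The rows labeled $+1$ outnumber the columns labeled $+1$ by at least $(\theta-2\delta L)m/2$. So every $P\in\Pi$ puts mass
\[
\mu~\geq~(\theta-2\delta L)\frac m{2n}~\geq~\frac\theta{2L}~\geq~\frac1{16L^2}
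\]
on unlinked entries. The sum of $K$ over these entries is at most $n^2e^{-1/\eta}$. Its sum over linked entries is $Z'=(1\pm\delta)^3Z\geq n^2/(2L)$. By the log-sum inequality and $(1-\mu)\log(1-\mu)\geq-\mu$, the objective value of $P$ is at least
\[
\eta(1-\mu)\log\frac{1-\mu}{Z'}+\eta\mu\log\frac\mu{n^2e^{-1/\eta}}~\geq~-\eta\log Z'+\mu\Big(1-\eta\log\frac{2eL}\mu\Big)~.
\]
Since $2eL/\mu\leq32eL^3\leq(18T)^3$, the last parenthesis is at least $1/2$. Thus
\begin{equation}\label{eq:two}
\OT_\eta(C^+)~\geq~-\eta\log Z+\frac\theta{4L}-O(\delta)~.
\end{equation}
Subtract \eqref{eq:one} from \eqref{eq:two} and use $\eta\theta^2\leq\theta/(8L)$. \qed

\subsection{Proof of Lemma~\ref{lem:replace}}\label{sec:replaceproof}

In this subsection, $x\lesssim y$ means $x\leq(2TB)^{O(1)}y$ with a universal exponent. We choose $c''$ last, so that every quantity that is $\lesssim m^{-1/4}$ is as small as needed.

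\paragraph{The matrix $N$.}
An entry of a random block equals $x_0$ with probability $p_0=1/4$, equals $x_l$ with probability $p_l=1/(4q)$ for $1\leq l\leq q$, and equals $1$ otherwise. Draw the entries of $N$ independently from this distribution, and let $\Omega^l=\one[N=x_l]-p_l\one\one^\top$. A square matrix with independent, bounded, mean-zero entries has norm $O(\sqrt m)$ except with probability $2e^{-m}$ \citep[Theorem~4.4.5]{vershynin}. We can therefore fix $N$ with $\|\Omega^l\|=O(\sqrt m)$ for all $0\leq l\leq q$. For any vectors $y_j$ in a Euclidean space, this gives
\begin{equation}\label{eq:mix}
\sum_i\Big\|\sum_j\Omega^l_{ij}y_j\Big\|^2~\lesssim~m\sum_j\|y_j\|^2~,
\end{equation}
and likewise with rows and columns exchanged.

\paragraph{Step 1: Choosing the lines to perturb.}
The coordinates of a query may have very different magnitudes. The next lemma finds a small set of coordinates that dominates the rest.

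\begin{lemma}\label{lem:dominate}
Let $z_1,\dots,z_m\in\R^T$, and let $k\geq1$ be an integer. There are a set $J$ with $|J|\leq2kT^3$, weights $\omega_j\in[0,1]$ that equal $1$ outside $J$, an injective linear map $G:\R^d\to\R^T$, and vectors $b_j\in\R^d$, such that
\[
\omega_jz_j=Gb_j\quad\text{and}\quad\|b_j\|^2\leq1/k\quad\text{for all }j,\qquad\sum_{j\in J}b_jb_j^\top=\mathrm{Id}~.
\]
\end{lemma}

\begin{proof}
Repeat the following $2kT^2$ times: among the remaining vectors, choose a basis of their span with maximum volume, and remove it. Let $J$ index the removed vectors. By Cramer's rule, each $z_j$ with $j\notin J$ is a combination of any one of these bases with coefficients in $[-1,1]$.

We use the reweighting lemma of \citet[Lemma~1]{clmmps}. It states that any family of vectors in $\R^T$ can be multiplied by weights in $[0,1]$, at most $kT$ of which differ from $1$, so that all leverage scores are at most $1/k$. Apply it to $(z_j)_{j\in J}$, and let $G$ be the square root of $\sum_{j\in J}\omega_j^2z_jz_j^\top$, restricted to its range. For $j\in J$, define $b_j$ by $Gb_j=\omega_jz_j$. Then $\sum_{j\in J}b_jb_j^\top=\mathrm{Id}$. The numbers $\|b_j\|^2$ are the leverage scores, and they sum to $d\leq T$.

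At least $kT^2$ of the bases have all weights equal to $1$. One of these has $\sum\|b_j\|^2\leq1/(kT)$. For $j\notin J$, expanding $z_j$ in this basis gives $z_j=Gb_j$ with $\|b_j\|^2\leq T/(kT)=1/k$.
\end{proof}

Take $k=\lfloor m/(24000L^2T^3)\rfloor$. Apply the lemma to the vectors $(v_{t,j})_{t\leq T}$, one for each column $j$, to get $J$, $\omega_j$ and $b_j$. Apply it to the vectors $(u_{t,i})_{t\leq T}$, one for each row $i$, to get $I$, $\omega_i'$ and $a_i$. Then $|I|+|J|\leq m/(6000L^2)$, and
\begin{equation}\label{eq:iso}
\|a_i\|,\|b_j\|\lesssim m^{-1/2},\qquad\sum_{i\in I}a_ia_i^\top=\mathrm{Id},\qquad\sum_{j\in J}b_jb_j^\top=\mathrm{Id}~.
\end{equation}

\paragraph{Step 2: Freezing a few lines.}
On a \emph{frozen} line, $\hat Q$ will equal $N$. We freeze lines by the two rules below, and by the same rules with rows and columns exchanged.

First, for each $v_t$, freeze the $\lceil\sqrt m\rceil$ columns where $v_t$ is largest, preferring smaller indices in ties. Also freeze each row in which $N$ has no zero among these columns. If there are $r$ such rows, then $\Omega^0$ has an $r\times\lceil\sqrt m\rceil$ submatrix with all entries $-1/4$. Hence $r=O(\sqrt m)$.

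This rule preserves the $c$-transforms. An unfrozen row $i$ has a zero in one of the chosen columns $j$. For any column $j'$ that was not chosen and any cost $x\geq0$, we have $x-v_{t,j'}\geq-v_{t,j}$, with equality only if $j'>j$. So the minimum in row $i$ and its smallest minimizer depend only on frozen entries.

Second, freeze row $i$ if, for some $0\leq l\leq q$, either of the quantities
\begin{equation}\label{eq:stats}
\Big\|\sum_{j\notin J}\Omega^l_{ij}b_j\Big\|~,\qquad\sqrt m\,\Big\|\sum_{j\in J}\Omega^l_{ij}b_jb_j^\top\Big\|_F
\end{equation}
exceeds $m^{1/4}$. By \eqref{eq:mix} and \eqref{eq:iso}, the squares of each quantity sum over $i$ to $\lesssim m$. So the two rules together freeze $\lesssim\sqrt m$ lines. Finally, freeze the lines of weight zero. These lie in $I\cup J$, and their vectors $a_i$ or $b_j$ vanish.

From now on, all index sets, including $I$ and $J$, contain only unfrozen lines. Deleting $\lesssim\sqrt m$ nonzero terms changes each quantity in \eqref{eq:stats} by $\lesssim1$, and each sum in \eqref{eq:iso} by $\lesssim m^{-1/2}$. Apply one linear map close to the identity to all the $a_i$, and another to all the $b_j$, so that \eqref{eq:iso} again holds exactly. For every row $i$ and every $l$, we then have
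\begin{equation}\label{eq:good}
\Big\|\sum_{j\notin J}\Omega^l_{ij}b_j\Big\|\lesssim m^{1/4},\qquad\Big\|\sum_{j\in J}\Omega^l_{ij}b_jb_j^\top\Big\|\lesssim m^{-1/4}~,
\end{equation}
and likewise for every column.

\paragraph{Step 3: A linear correction.}
For a matrix $M$, define its \emph{sketch} $\Scal(M)=(X,Y)$ by
\[
X_i=\sum_jM_{ij}b_j~,\qquad Y_j=\sum_iM_{ij}a_i~.
\]
Call a pair $W=(X,Y)$ \emph{consistent} if $\sum_ia_iX_i^\top=\sum_jY_jb_j^\top$. Every sketch is consistent. Let $\|W\|_{\max}$ be the largest of the norms $\|X_i\|$ and $\|Y_j\|$, and let $\|W\|_2$ be the Euclidean norm of the whole pair. By \eqref{eq:iso},
\begin{equation}\label{eq:sketch}
\|\Scal(M)\|_{\max}~\lesssim~\sqrt m\,\|M\|_\infty~.
\end{equation}
For $1\leq l\leq q$, let $A_l$ be the set of entries $(i,j)$ such that $N_{ij}=x_l$, and $i\in I$ or $j\in J$. Each of these sets suffices to produce any consistent pair. The last part of the proof resembles the tangent space argument used in matrix completion \citep{cr}.

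\begin{lemma}\label{lem:linear}
For every $1\leq l\leq q$ and every consistent $W$, there is a matrix $H$ supported on $A_l$ with $\Scal(H)=W$ and $\|H\|_\infty\lesssim\|W\|_{\max}/\sqrt m$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega^l$ and $W=(X,Y)$. For a row $i\notin I$, let $\Gamma_i=\sum_{j\in J}\one[N_{ij}=x_l]b_jb_j^\top$. By \eqref{eq:iso} and \eqref{eq:good}, $\Gamma_i\succeq\frac{p_l}2\mathrm{Id}$. Setting
\[
H_{ij}=\one[N_{ij}=x_l]\,b_j^\top\Gamma_i^{-1}X_i\qquad(j\in J)
\]
produces $X_i$. In the same way, produce $Y_j$ for each column $j\notin J$ using the rows in $I$. These entries obey the required bound. Subtracting their sketch from $W$ leaves a consistent pair supported on $I$ and $J$. By \eqref{eq:sketch}, its norm is $\lesssim\|W\|_{\max}$. It thus suffices to treat such pairs using entries in $I\times J$, and we restrict all indices to these sets.

Given such a pair $W=(X,Y)$, define
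\[
Y_j'=Y_j-\Big(\sum_{j'}Y_{j'}b_{j'}^\top\Big)b_j~,\qquad D(W)_{ij}=X_i^\top b_j+a_i^\top Y_j'~.
\]
By \eqref{eq:iso}, we have $\sum_jY_j'b_j^\top=0$, $\sum_j\|Y_j'\|^2\leq\|W\|_2^2$ and $\|Y_j'\|\lesssim\|W\|_{\max}$. Together with consistency, this gives $\Scal(D(W))=W$ and $\|D(W)\|_\infty\lesssim\|W\|_{\max}/\sqrt m$.

Consider the linear map $\Ecal(W)=\Scal(\Omega\odot D(W))/p_l$ on consistent pairs. The component of $p_l\Ecal(W)$ in row $i$ is
\[
\Big(\sum_j\Omega_{ij}b_jb_j^\top\Big)X_i+U_ia_i~,\qquad\text{where }U_i=\sum_j\Omega_{ij}b_j(Y_j')^\top~.
\]
By \eqref{eq:good}, its norm is $\lesssim m^{-1/4}\|X_i\|+m^{-1/2}\|U_i\|_F$. By \eqref{eq:mix},
\[
\sum_i\|U_i\|_F^2~\lesssim~m\sum_j\|b_j\|^2\|Y_j'\|^2~\lesssim~\|W\|_2^2~.
\]
The column components satisfy the same bounds with $X$ and $Y'$ exchanged. Hence
\begin{equation}\label{eq:contract}
\|\Ecal(W)\|_2\lesssim m^{-1/4}\|W\|_2~,\qquad\|\Ecal(W)\|_{\max}\lesssim m^{-1/4}\|W\|_{\max}+m^{-1/2}\|W\|_2~.
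\end{equation}
By the first bound, the equation $W'+\Ecal(W')=W$ has a consistent solution, with $\|W'\|_2\leq2\|W\|_2\lesssim\sqrt m\|W\|_{\max}$. Applying the second bound to $W'$ then gives $\|W'\|_{\max}\lesssim\|W\|_{\max}$. The matrix $H=\one[N=x_l]\odot D(W')/p_l$ has sketch $W'+\Ecal(W')=W$ and obeys the required bound.
\end{proof}

\paragraph{Step 4: Inserting the random block.}
All choices so far depend only on $N$ and the queries. Conditioned on the label of row $i$, the entries of $Q$ in this row are independent, and each equals $x_l$ with probability $p_l$. Also $\sum_j\|b_j\|^2\lesssim1$. By Hoeffding's inequality in each coordinate and a union bound, with probability at least $1-1/m$,
\begin{equation}\label{eq:qgood}
\Big\|\sum_{j\notin J}(\one[Q_{ij}=x_l]-p_l)b_j\Big\|~\leq~m^{1/4}
\end{equation}
for all rows $i$ and all $0\leq l\leq q$, and likewise for all columns. Assume this event.

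Let $Q_0$ equal $Q$ on the entries with $i\notin I$ and $j\notin J$, and equal $N$ on all other entries. For $H$ supported on $A_1\cup\dots\cup A_q$ with $\|H\|_\infty\leq1/(2q)$, define
\[
(Q_H)_{ij}=(Q_0)_{ij}+\omega_i'\omega_jH_{ij}~\in[0,1]~.
\]
Define its \emph{residual} to be the linear map
\[
\Phi_H:~\phi\in E~\longmapsto~\Scal\left(\Big(\frac{\phi((Q_H)_{ij})-\phi(N_{ij})}{\omega_i'\omega_j}\Big)_{i,j}\right)~,
\]
with norm $\|\Phi_H\|=\sup\{\|\Phi_H(\phi)\|_{\max}:\phi\in E,\ \|\phi'\|_\infty\leq1\}$. The map $\Phi_H$ vanishes on constant functions. We have
\[
\phi(Q_0)-\phi(N)=\sum_{l=0}^q(\phi(x_l)-\phi(1))\big(\one[Q_0=x_l]-\one[N=x_l]\big)~,
\]
and all weights equal $1$ wherever $Q_0\neq N$. So \eqref{eq:good} and \eqref{eq:qgood} give $\|\Phi_0\|\lesssim m^{1/4}$.

\paragraph{Step 5: Removing the residual.}
By \eqref{eq:markov}, $\Phi_H(\phi)$ is a linear function of the vector $(\phi'(x_l))_{l=1}^q$, and its norm is at most $2\|\Phi_H\|$ times the Euclidean norm of that vector. These vectors form a subspace of $\R^q$. Composing with the orthogonal projection onto this subspace, we can write
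\[
\Phi_H(\phi)=\sum_{l=1}^q\phi'(x_l)W_l\qquad\text{for all }\phi\in E~,
\]
with consistent pairs $W_l$ satisfying $\|W_l\|_{\max}\leq2\|\Phi_H\|$. Lemma~\ref{lem:linear} gives matrices $H_l$ supported on $A_l$ with $\Scal(H_l)=-W_l$. Their sum $H'$ satisfies
\[
\Scal(\phi'(N)\odot H')=-\Phi_H(\phi)\quad\text{for all }\phi\in E~,\qquad\|H'\|_\infty\lesssim\|\Phi_H\|/\sqrt m~.
\]
Now replace $H$ by $H+H'$. By the mean value theorem, entry $(i,j)$ of the matrix defining the residual changes by $\phi'(\xi)H'_{ij}$, for some $\xi$ with $|\xi-N_{ij}|\leq\|H\|_\infty+\|H'\|_\infty$. So \eqref{eq:markov} and \eqref{eq:sketch} give
\[
\|\Phi_{H+H'}\|~\lesssim~\sqrt m\,(\|H\|_\infty+\|H'\|_\infty)\|H'\|_\infty~\lesssim~(\|H\|_\infty+\|H'\|_\infty)\|\Phi_H\|~.
\]
Iterate this update from $H=0$. As long as each step has halved the residual, the sizes of all corrections, including the next one, sum to $\lesssim\|\Phi_0\|/\sqrt m\lesssim m^{-1/4}$. The next step therefore keeps $\|H\|_\infty\leq1/(2q)$ and halves the residual again. By induction, the iterates converge to some $H$ with $\Phi_H=0$.

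Let $\hat Q$ equal $Q_H$ on unfrozen entries and $N$ on frozen lines. The vectors $\omega_j(v_{t,j})_t$ are the images of the $b_j$ under one linear map, and likewise for rows. Hence $\Phi_H=0$ implies
\[
(\phi(\hat Q)-\phi(N))v_t=0\qquad\text{and}\qquad(\phi(\hat Q)-\phi(N))^\top u_t=0
\]
for all $t$ and all $\phi\in E$. This covers the four products in each response, and Step~2 covers the $c$-transforms. Finally, $\hat Q$ agrees with $Q$ outside the lines chosen in Step~1 and the $\lesssim\sqrt m$ lines frozen by the two rules. These number at most $m/(3000L^2)$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upperproof}

In this proof, inner products and norms are averages over the $n$ coordinates. For any $y$, let $r=r(y)$ and write $r-1=\xi+\zeta$, where $\xi=\min\{r-1,1\}$ and $\zeta\geq0$. The Sinkhorn step is $y^+=y-\eta\log r$. Using $\log x\leq x-1$ in each row,
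\begin{equation}\label{eq:descent}
F(y)-F(y^+)~\geq~\frac\eta n\sum_j(r_j-1-\log r_j)~\geq~\frac\eta8\|\xi\|^2+\frac\eta2\langle\zeta,\one\rangle~.
\end{equation}
The second inequality holds because $r-1-\log r$ has second derivative at least $1/4$ on $(0,2]$ and first derivative at least $1/2$ on $[2,\infty)$.

Set $\tau=\frac12\min\{\eta,\sqrt{\eta\epsilon}\}$, $\alpha=\eta/(4\tau)$ and $g_0=z_0=0$. Iterate
\[
y_t=(1-\tau)g_t+\tau z_t~,\qquad g_{t+1}=y_t^+~,\qquad z_{t+1}=\mathrm{proj}_{[0,1]^n}(z_t-\alpha\xi_t)~,
\]
where $\xi_t,\zeta_t$ are computed at $y_t$. Each iteration uses two queries. Let $e_t=F(g_t)-F(g^*)$ and $d_t=\|z_t-g^*\|^2\leq1$. Convexity and nonexpansiveness of the projection give
\begin{align*}
F(y_t)-F(g^*)~&\leq~(1-\tau)e_t+\tau\langle\xi_t+\zeta_t,z_t-g^*\rangle\\
&\leq~(1-\tau)e_t+\frac{\tau\alpha}2\|\xi_t\|^2+\frac\tau{2\alpha}(d_t-d_{t+1})+\tau\langle\zeta_t,\one\rangle~.
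\end{align*}
Combining this with \eqref{eq:descent}, we get $e_{t+1}\leq(1-\tau)e_t+\frac{2\tau^2}\eta(d_t-d_{t+1})$. Since $d_t\leq1$, the quantity $h_t=e_t+\frac{2\tau^2}\eta(d_t-1)$ satisfies $h_{t+1}\leq(1-\tau)h_t$. Also $h_0\leq e_0\leq\langle\one-r(0),g^*\rangle\leq1$. Therefore $e_t\leq(1-\tau)^t+\epsilon/2$. After $\lceil\log(2/\epsilon)/\tau\rceil$ iterations, one more query gives the estimate $-F(g_t)$. \qed

\section{Discussion}\label{sec:discussion}

For large problems, deterministic methods built from kernel-vector products have complexity $\tilde\Theta(1/\epsilon)$ for optimal transport. With small entropic regularization, the complexity is $\tilde\Theta(\min\{1/\epsilon,1/\sqrt{\eta\epsilon}\})$. In the worst case, adaptive temperature schedules, $c$-transforms and Hessian-vector products save at most logarithmic factors over Sinkhorn's algorithm with momentum.

Our results do not extend to randomized algorithms, and a different construction would be needed for them. We treat a small set of lines as exceptional and choose this set after seeing the queries. A randomly sampled line of the final matrix is typically not exceptional, and it reveals the labels of the neighboring layers. Our bounds thus show that a polynomially faster method must use randomness or some other form of access to the costs.

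Two further questions remain. We have not optimized the polynomial relation between $n$ and $T$, and it would be interesting to find the smallest $n$ for which the bounds hold. We also do not know whether Theorem~\ref{thm:main} holds without any bound on the finite inverse temperatures.

\end{document}
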